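\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Enter}{\mathsf{Enter}}
\newcommand{\Visit}{\mathsf{Visit}}
\DeclareMathOperator{\Res}{Res}

\title{Shortest Representations of the Flat Space Wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bulk and boundary representations write the flat space wavefunction of a graph as a linear combination of reciprocals of products of linear forms. We ask how few terms such a formula can have, allowing arbitrary poles and coefficients. For a connected graph with $m$ edges and $L$ loops, we give an explicit representation with at most $2^{m-1+L}$ terms and prove that none has fewer than $2^{m-1}$. The minimum is exactly $2^{m-1}$ for trees, exactly $2^m-2$ for polygons, and asymptotic to $2^{m-1+L}$ at every fixed loop order as the girth grows. The lower bounds come from counting the iterated residues to which a single term can contribute.
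\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and $m\geq1$ edges. Parallel edges and self-loops are allowed, and $L=m-n+1$ is the loop order. The \emph{flat space wavefunction} of Arkani-Hamed, Benincasa, and Postnikov \cite{ABP} is the rational function
$$\psi_G(\mathbf X,\mathbf Y)=\int_{\R_{\geq0}^V}\prod_{v\in V}e^{-X_vt_v}\prod_{e=uv\in E}\frac{e^{-Y_e|t_u-t_v|}-e^{-Y_e(t_u+t_v)}}{2Y_e}\,d\mathbf t.$$
It serves as the integrand for wavefunction coefficients in expanding universes, so one would like to split it into as few simple pieces as possible. By an \emph{expansion} of $\psi_G$ we mean an identity
$$\psi_G=\sum_{k=1}^r\frac{c_k}{\prod_j\lambda_{kj}},$$
where the $c_k$ are complex numbers and the $\lambda_{kj}$ are homogeneous complex linear forms in $\mathbf X,\mathbf Y$. The forms need not be poles of $\psi_G$. Let $r(G)$ be the least number of terms in an expansion.

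Dunaisky \cite{Dun} proved two expansions valid for all graphs: the bulk representation, which amends a conjecture of \cite{FPSW}, and the boundary representation. The same paper identifies $\psi_G$ with the canonical function of the cosmological polytope. Every triangulation of this polytope or its dual therefore gives an expansion too. Triangulations of the dual are constructed in \cite{Dun,BDFJ}. The unimodular triangulations of the polytope found in \cite{JSV} have $2^mf(G)$ simplices, by a theorem of Benjes, Ferry, and Schr\"oter \cite{BFS}; here $f(G)$ is the number of \emph{forests}, or acyclic subsets of $E$. De Korte and Yu \cite{dKY} study partial fraction decompositions of $\psi_G$ and observe that they are not unique. To our knowledge, no earlier work bounds the length of an arbitrary expansion from below.

We give an expansion for all graphs that is shorter than those counted in \cite{BFS} by a factor of $2^n$, together with lower bounds that show how close it is to optimal.

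\begin{maintheorem}[Theorems \ref{thm_forest}, \ref{thm_general}, \ref{thm_girth}, \ref{thm_polygon}]
For every graph $G$ as above, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=1ex]
\item There is a \emph{forest representation}
$$\psi_G=\sum_{(F,S)}\frac{(-1)^{|S|+|F\setminus\{e_1\}|}}{\prod\limits_{x\in V\cup E}\ell_{D_x}},$$
summed over the decorated forests of Definition \ref{def_decorated}. It has exactly $2^{m-n}f(G)\leq2^{m-1+L}$ terms.

\item We have $r(G)\geq2^{m-1}$. In particular, $r(G)=2^{m-1}$ for every tree. If $G$ is simple, then also $r(G)\geq6^{-n}\,2^{m-n}f(G)$.

\item If $G$ has finite girth $g\geq3$, then
$$r(G)\geq\big(1-g\,2^{L+2-g}\big)\,2^{m-1+L}.$$
If moreover $g>12$ and all degrees are at most $3$, then
$$r(G)\geq(1-12/g)^n\,2^{m-1+L}.$$

\item If $G$ is a polygon with $m\geq2$ edges, then $r(G)=2^m-2$.
\end{enumerate}
\end{maintheorem}

Thus the forest representation is optimal at tree level, and asymptotically optimal at each fixed loop order as $g\to\infty$. For cubic graphs of growing girth it has the optimal growth rate $4^{n+o(n)}$. The following table compares the numbers of terms in the representations of \cite{Dun} with the true minimum.
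\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
 & bulk & boundary & $r(G)$\\\hline
chain & $\geq3^m$ & $\frac1{m+1}\binom{2m}m$ & $2^{m-1}$\\
star & $\geq3^m$ & $m!$ & $2^{m-1}$\\
polygon & $\geq3^m-2$ & $\binom{2m-2}{m-1}$ & $2^m-2$
\end{tabular}
\end{center}
We do not determine $r(G)$ exactly for every graph, and the forest representation is not always the shortest: for a polygon it has one term too many.

For trees the upper bound is essentially contained in \cite{ABP}, whose leaf-removal recursion gives $2^m$ terms, or $2^{m-1}$ if it is stopped at the last edge. The number of terms in (a) can also be predicted from the volume formula of \cite{BFS} and the description of the cosmological polytope as a root polytope \cite{AFGV,FG}. What we add is the explicit formula, the shorter expansion for polygons, and above all the lower bounds.

Section \ref{sec_cones} translates the problem into polyhedral terms. Parts (a) through (d) are then proved in Sections \ref{sec_forest} through \ref{sec_polygons}, in order. Throughout, $d=n+m$.

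\section{Cones and Frames}\label{sec_cones}

In this section, we express $\psi_G$ as the Laplace transform of a cone and prepare two tools. Lemma \ref{lem_brion} produces expansions, and Lemma \ref{lem_cover} bounds their length from below.

\begin{definition}
Put $X_v'=X_v+\sum_{e\ni v}Y_e$, counting self-loops twice, and $Y_e'=-2Y_e$. For $D\subseteq V\cup E$, let
$$\ell_D=\sum_{v\in D}X_v'+\sum_{e\in D}Y_e'.$$
Give $\R^d=\R^{V\cup E}$ the coordinates $t_v$ and $s_e$, and set
$$C_G=\{(\mathbf t,\mathbf s)\in\R_{\geq0}^d:s_e\leq t_v\text{ whenever }v\in e\},\qquad\xi=\sum_vX_v't_v+\sum_eY_e's_e.$$
For a pointed full-dimensional polyhedral cone $C\subseteq\R^d$, write $\widehat C$ for the rational function of $\xi$ that equals $\int_Ce^{-\xi}$ where the integral converges.
\end{definition}

Every linear form in $\mathbf X,\mathbf Y$ equals $\xi(z)$ for a unique $z\in\mathbb C^d$, and we identify it with $z$. In particular, $\ell_D$ is the indicator vector of $D$. A simplicial cone with generators $z_1,\dots,z_d$ has transform $|\det(z_1,\dots,z_d)|/\prod_i\xi(z_i)$.

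\begin{lemma}[{\cite[Equations 12--15]{AFGV}}]\label{lem_laplace}
We have $\psi_G=\widehat{C_G}$.
\end{lemma}

\begin{proof}
The factor of the integrand belonging to $e=uv$ equals
$$e^{-Y_e(t_u+t_v)}\int_0^{\min(t_u,t_v)}e^{2Y_es_e}\,ds_e.\qedhere$$
\end{proof}

\begin{lemma}\label{lem_brion}
Let $C=\{g_j\geq0\text{ for all }j\}\subseteq\R^d$ be a pointed full-dimensional cone, and let $Q=\{g_j\geq\beta_j\text{ for all }j\}$ for some real numbers $\beta_j$. Suppose exactly $d$ inequalities are tight at each vertex $p$ of $Q$, and let $z_{p,1},\dots,z_{p,d}$ be the basis dual to the tight $g_j$. Then
$$\widehat C=\sum_p\frac{|\det(z_{p,1},\dots,z_{p,d})|}{\prod_i\xi(z_{p,i})}.$$
\end{lemma}

\begin{proof}
Brion's theorem for polyhedra without lines (see \cite{Bar}) states that $\int_Qe^{-\xi}=\sum_pe^{-\xi(p)}\widehat{C_p}$ for generic $\xi$ in the domain of convergence, where $C_p$ is the cone of directions from $p$ into $Q$. Here $C_p$ is generated by the $z_{p,i}$. Apply the theorem to $\varepsilon Q$ and let $\varepsilon\to0$. Dominated convergence applies because these polyhedra lie in a fixed translate of $C$.
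\end{proof}

\begin{definition}
A \emph{flag} of $C$ is a chain of faces $0=\Phi_0\subset\Phi_1\subset\dots\subset\Phi_d=C$ with $\dim\Phi_i=i$. A \emph{frame} is a basis of the complex linear functions on $\R^d$, whose members we regard up to scaling. A frame \emph{covers} a face if the space of functions vanishing on that face is spanned by members. It covers a chain of faces if it covers each face in the chain.
\end{definition}

If a frame covers two faces $\Phi\subset\Phi'$, then its members that vanish on $\Phi$ but not on $\Phi'$ form a frame for the cone $\Phi'/\Phi$. We call this the \emph{induced} frame.

The next lemma rests on a standard idea, that of detecting simple fractions by iterated residues along flags; see \cite{BV}, or \cite{CRR} for the language of the Steinberg module.

\begin{lemma}\label{lem_cover}
Given a list of $N$ flags of $C_G$, suppose no frame covers more than $M$ entries of the list. Then $r(G)\geq N/M$.
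\end{lemma}

\begin{proof}
Take an expansion. Since $\psi_G$ is homogeneous of degree $-d$, we may discard all terms that do not have exactly $d$ factors. If the factors of a term form a basis of $\mathbb C^d$, the dual basis is a frame. It suffices to show that each flag is covered by one of these frames.

Fix a flag and choose $z_i\in\Phi_i\setminus\Phi_{i-1}$. Use the $z_i$ as coordinates on $(\mathbf X,\mathbf Y)$-space, expand in Laurent series in the region $|z_1|\ll\dots\ll|z_d|$, and let $\Res$ denote the coefficient of $(z_1\cdots z_d)^{-1}$. Consider $\varphi=1/(\lambda_1\cdots\lambda_d)$.

If the $\lambda_j$ are dependent, some nonzero constant vector field $\partial$ annihilates $\varphi$. Choosing a linear $h$ with $\partial h=1$ gives $\varphi=\partial(h\varphi)$, so $\Res\varphi=0$.

Suppose the $\lambda_j$ are independent. Each monomial in the series for $1/\lambda_j$ has total degree $-1$ in $z_1,\dots,z_i$ if $\lambda_j$ lies in the span of $\Phi_i$, and nonnegative total degree in these variables otherwise. So $\Res\varphi=0$ unless, for every $i$, the span of $\Phi_i$ contains $i$ of the $\lambda_j$. This condition says exactly that the dual frame covers the flag. When it holds, we can reorder so that $\lambda_i=a_iz_i+(\text{earlier }z\text{'s})$, and then $\Res\varphi=1/\prod_ia_i$.

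It remains to see that $\Res\psi_G\neq0$. Triangulate $C_G$ and apply this computation to each simplicial cone. Every contribution is nonnegative, since $\lambda_i\in\Phi_i\setminus\Phi_{i-1}$ forces $a_i>0$. In the triangulation, each maximal cone in $\Phi_{i-1}$ is a facet of a maximal cone in $\Phi_i$. Hence some simplicial cone has $i$ generators in $\Phi_i$ for all $i$, and its contribution is positive.
\end{proof}

\section{Forest Representation}\label{sec_forest}

In this section, we apply Lemma \ref{lem_brion} to a deformation of $C_G$ whose vertices can be listed. Number the edges $e_1,\dots,e_m$ so that every initial segment forms a connected subgraph, and fix an orientation of each edge.

Call a forest $F$ \emph{based} if both ends of $e_1$ lie in one component of $(V,F)$. The \emph{root edge} of a component $K$ is the first edge of $G$ with an end in $K$. Each edge other than $e_1$ meets an earlier edge. So if $F$ is based and $K$ does not contain the ends of $e_1$, the root edge of $K$ joins $K$ to a component with an earlier root edge. In particular, distinct components have distinct root edges.

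\begin{definition}\label{def_decorated}
Let $F$ be a based forest. The \emph{anchor} of an edge $e\notin F$ is the following end of $e$.
\begin{enumerate}[label=-]
\item If $e$ is a self-loop, it is the only end.
\item If $e$ joins two components, it is the end in the component with the later root edge.
\item Otherwise, traverse the cycle in $F\cup\{e\}$ in the direction of its lowest-numbered edge. The anchor is the end at which the traversal of $e$ finishes.
\end{enumerate}
An edge is \emph{free} if it is neither in $F$ nor a root edge. A \emph{decorated forest} is a pair $(F,S)$, where $F$ is a based forest and $S$ is a set of free edges.

To $(F,S)$ we attach a forest $I(F,S)$ on the node set $V\cup E$. Join each edge of $F$ to both its ends. Join each edge of $S$, and each root edge outside $F$, to its anchor. Each component of $I(F,S)$ either contains exactly one root edge or consists of a single free edge, and we root it at that node. For $x\in V\cup E$, let $D_x$ consist of $x$ and its descendants.
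\end{definition}

\begin{lemma}\label{lem_count}
There are $2^{m-n}f(G)$ decorated forests.
\end{lemma}

\begin{proof}
A based forest $F$ has $n-|F|$ root edges, and only $e_1$ can be among them and in $F$. So there are $m-n$ free edges if $e_1\notin F$, and $m-n+1$ if $e_1\in F$. The map $F\mapsto F\setminus\{e_1\}$ is a bijection from forests containing $e_1$ to forests that are not based, and the count follows.
\end{proof}

Put $\beta(e_i,v)=4^{-i}$ if $e_i$ is not a self-loop and $v$ is its head, and $\beta(e_i,v)=0$ otherwise. Let $Q$ be the polyhedron
$$s_{e_i}\geq-i\quad(1\leq i\leq m),\qquad t_v-s_e\geq\beta(e,v)\quad(v\in e),$$
where a self-loop contributes one inequality of the second kind.

\begin{lemma}\label{lem_vertices}
The vertices of $Q$ are in bijection with the decorated forests. At the vertex of $(F,S)$, the tight inequalities are those of the first kind at the roots of $I(F,S)$ and those of the second kind along its links.
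\end{lemma}

\begin{proof}
At a point of $Q$, let $I$ be the graph on $V\cup E$ formed by the tight inequalities of the second kind, and call $e_i$ \emph{grounded} if $s_{e_i}=-i$. A nonempty signed sum of distinct numbers $4^{-i}$ is nonzero, so $I$ has no cycle. Such a sum has absolute value less than $1/3$, so each component of $I$ has at most one grounded edge. The point is therefore a vertex exactly when each component has one grounded edge, and then $d$ inequalities are tight. In the component grounded at $e_i$, all coordinates are within $1/3$ of $-i$.

We first explain the anchors. Suppose $F$ is based, both inequalities $t_v-s_e\geq\beta(e,v)$ are tight for each $e\in F$, and $|t_v+i|<1/3$ whenever the component of $v$ has root edge $e_i$. We claim that
\begin{equation}\label{eq_anchor}
\text{the anchor of $e\notin F$ is the unique end $v$ minimizing $t_v-\beta(e,v)$.}
\end{equation}
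If $e$ joins two components, the values of $t$ at its ends differ by more than $1/3$, and the claim follows. Suppose instead that $e$ has tail $u$ and head $w\neq u$ in the same component. Then $t_u-(t_w-\beta(e,w))$ is the signed sum of the numbers $4^{-i}$ around the cycle in $F\cup\{e\}$, traversed in the direction of $e$. It is positive exactly when the lowest-numbered edge is traversed forwards. This proves \eqref{eq_anchor}.

Given a vertex of $Q$, let $F$ be the set of edges having two neighbors in $I$. Let $K$ be a component of $(V,F)$, and let $e_i$ be the grounded edge in the corresponding component of $I$. Then $e_i$ has an end in $K$. If $e_j$ has an end $v\in K$, then $-i+1/3>t_v\geq-j$, so $i\leq j$. Thus $e_i$ is the root edge of $K$. Since $e_1$ lies in only one component of $I$, the forest $F$ is based. By \eqref{eq_anchor}, an edge with one neighbor in $I$ is joined to its anchor. Hence $I=I(F,S)$ for a unique $S$.

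Conversely, the equalities prescribed by $(F,S)$ determine a point, and we check the remaining inequalities there. If $e_j$ is a non-root node in the component rooted at $e_i$, then $j>i$, so $s_{e_j}>-j$. If $e_j$ is free and outside $S$, each end $v$ lies in a component with an earlier root edge, so $t_v-s_{e_j}>2/3$. An edge joined to its anchor satisfies the inequality at its other end by \eqref{eq_anchor}.
\end{proof}

\begin{theorem}\label{thm_forest}
We have
$$\psi_G=\sum_{(F,S)}\frac{(-1)^{|S|+|F\setminus\{e_1\}|}}{\prod\limits_{x\in V\cup E}\ell_{D_x}}.$$
Consequently $r(G)\leq2^{m-n}f(G)\leq2^{m-1+L}$.
\end{theorem}

\begin{proof}
Index the tight inequalities at the vertex of $(F,S)$ by nodes, assigning to each root its inequality of the first kind and to every other node the link to its parent. The linear function indexed by $x$ vanishes on the indicator vector of $D_y$ for $y\neq x$. On the indicator vector of $D_x$ it equals $-1$ if $x$ is an edge with a parent, and $1$ otherwise. The edges with a parent are those of $S\cup(F\setminus\{e_1\})$. The indicator vectors form a unitriangular matrix, so Lemmas \ref{lem_laplace}, \ref{lem_brion}, and \ref{lem_vertices} give the formula. The bounds follow from Lemma \ref{lem_count} and $f(G)\leq2^m$.
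\end{proof}

\begin{example}\label{ex_bubble}
Take the bubble with edges $A=e_1$ and $B=e_2$, both directed from vertex $1$ to vertex $2$. Its decorated forests are $(\{A\},\emptyset)$, $(\{A\},\{B\})$, and $(\{B\},\emptyset)$. Write $\ell_i=X_i+Y_A+Y_B$ for $i=1,2$, and put $\sigma=X_1+X_2$ and $\lambda=\ell_1-2Y_B$. The forest representation is
$$\psi_G=-\frac1{2Y_B\,\ell_1\ell_2(\sigma+2Y_B)}+\frac1{2Y_B\,\lambda\ell_2\sigma}-\frac1{\lambda\ell_1\sigma(\sigma+2Y_A)}.$$
The poles at $\lambda=0$ and $Y_B=0$ cancel in the sum.
\end{example}

\section{General Lower Bounds}\label{sec_general}

In this section, we construct flags by removing one vertex at a time. The \emph{weight} of a frame $A$ for $C_G$ is
$$w(A)=2^{|\{v\in V\,:\,t_v\notin A\}|}\leq2^n.$$
If $t_u$ belongs to a frame, then it belongs to the induced frame on any covered face where it is nonzero. We also use the following observation repeatedly.
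\begin{quote}
$(*)$ Suppose a cone has distinct facets $\{s=0\}$ and $\{s=t_u\}$, and a frame covers both. Then the frame contains $s$ and $t_u-s$. So it does not contain $t_u$, while both induced frames do.
\end{quote}

\begin{lemma}\label{lem_weight}
For every connected graph $G$, possibly without edges, there is a list of $2^{m+n-1}$ flags of $C_G$ of which each frame $A$ covers at most $w(A)$.
\end{lemma}

\begin{proof}
The claim is trivial for a single vertex without edges, and we use induction on $m+n$. A \emph{reduction} to a smaller graph $G'$ is a chain of faces from $0$ to $C_G$ which is saturated except for one gap $\Phi\subset\Phi'$, where the coordinates of $G'$ identify $\Phi'/\Phi$ with $C_{G'}$. Each flag of $C_{G'}$ fills the gap to give a flag of $C_G$. If $A$ covers the reduction, the \emph{contribution} of the reduction is the weight of the induced frame for $C_{G'}$; otherwise it is $0$. By induction, it suffices to find the right number of reductions with total contribution at most $w(A)$.

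If $G$ has a self-loop $e$ at $u$, use the two reductions to $G\setminus e$ given by the facets $s_e=0$ and $s_e=t_u$. By $(*)$, they contribute at most $w(A)$ together.

Otherwise choose a vertex $v$ such that $G-v$ is connected. Let its edges have coordinates $s_1,\dots,s_k$ and other ends $u_1,\dots,u_k$, not necessarily distinct. We need $2^{k+1}$ reductions to $G-v$, and we take the following.
\begin{enumerate}[label=(\Roman*)]
\item For each $R\subseteq\{1,\dots,k\}$, impose for $i=1,\dots,k$ in turn $s_i=t_{u_i}$ if $i\in R$ and $s_i=0$ otherwise. Let $\Phi'$ be the resulting face, and let $\Phi$ be the ray on which only $t_v$ is nonzero.
\item For each nonempty $S\subseteq\{1,\dots,k\}$, impose for $i=1,\dots,k$ in turn $s_i=t_v$ if $i\in S$ and $s_i=0$ otherwise. The remaining constraints on $t_v$ are $0\leq t_v\leq t_{u_i}$ for $i\in S$. Impose $t_v=0$ to obtain $\Phi'$, and take $\Phi=0$.
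\item Proceed as in (II) with $S=\{k\}$, but finish with $t_v=t_{u_k}$.
\end{enumerate}

Fix $A$, and put $\mu=2^{|\{u\neq v\,:\,t_u\notin A\}|}$. Applying $(*)$ at each step shows that type (I) contributes at most $\mu$ in total. Call a set $S$, possibly empty, \emph{active} if $A$ covers the first $k$ steps described in (II). By $(*)$ with $u=v$, at most two sets are active, and at most one if $t_v\in A$. Each nonempty active set contributes at most $\mu$ through types (II) and (III); for $S=\{k\}$ this uses $(*)$ once more. So we are done if $A$ covers no reduction of type (I).

Suppose $A$ covers the reduction of type (I) indexed by $R$. It then covers the ray $\Phi$, so exactly one member $a\in A$ involves $t_v$. If no nonempty set is active, the total is at most $\mu\leq w(A)$. If $S\neq\emptyset$ is active and $i=\min S$, then after scaling
$$a\equiv t_v-s_i\pmod{s_1,\dots,s_{i-1}}.$$
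Thus $t_v\notin A$, so $w(A)=2\mu$, and $a$ determines $\min S$. This settles the case of one nonempty active set.

Finally, suppose two nonempty sets are active. They have the same minimum, so neither is $\{k\}$, and type (III) does not contribute. The empty set is not active, so $R\neq\emptyset$. With $j=\min R$, some member $b$ satisfies $b\equiv t_{u_j}-s_j$ modulo $s_1,\dots,s_{j-1}$. Every reduction of type (II) ends at the face $t_v=s_1=\dots=s_k=0$, where $b$ restricts to $t_{u_j}$. If $A$ covers this face, then $t_{u_j}\notin A$, since two members cannot have the same nonzero restriction. So each of the two active sets contributes at most $\mu/2$, and the total is at most $2\mu=w(A)$.
\end{proof}

A simpler family of flags does better when $G$ is dense. The averaging step in the next proof follows a known estimate for acyclic orientations \cite{GKKS}.

\begin{lemma}\label{lem_dense}
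If $G$ is simple, there is a list of at least $6^{-n}2^mf(G)$ flags of $C_G$ of which each frame covers at most $2^n$.
\end{lemma}

\begin{proof}
Take an acyclic orientation of a spanning subgraph $H$. Go through the edges in a fixed order, imposing $s_e=0$ if $e\notin H$ and $s_e=t_u$ if $e$ is directed away from $u$. By acyclicity, each step passes to a facet. Complete the resulting chain to a flag in any way.

Given a frame, count the members of the induced frame that involve only the $t$ coordinates. Along these $m$ steps the count never decreases and never exceeds $n$. Suppose that at the edge $e=uv$ the induced frame contains $j\geq1$ of the functions $s_e$, $t_u-s_e$, $t_v-s_e$. Then the count rises by at least $j-1$ on each of the $j$ covered facets. As $j\leq2^{j-1}$, the frame covers at most $2^n$ of our flags.

To count the flags, order $V$, and let $k_v(H)$ be the number of later neighbors of $v$ in $H$. An acyclic orientation on the vertices after $v$ extends to $v$ in at least $k_v(H)+1$ ways, by inserting $v$ into a linear extension. So the number of flags is at least
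$$\sum_H\prod_v\big(k_v(H)+1\big)=2^m\prod_v\frac{k_v(G)+2}2.$$
For a uniformly random order, $k_v(G)$ is uniform on $\{0,\dots,\deg v\}$. Since $j!\geq(j/3)^j$, the geometric mean of $(k_v(G)+2)/2$ is at least $(\deg v+1)/6$. Some order therefore gives at least $6^{-n}2^m\prod_v(\deg v+1)$. Lastly $f(G)\leq\prod_v(\deg v+1)$, because after rooting a forest each vertex has either one parent edge or none.
\end{proof}

\begin{theorem}\label{thm_general}
We have $r(G)\geq2^{m-1}$, with equality when $G$ is a tree. If $G$ is simple, then $r(G)\geq6^{-n}\,2^{m-n}f(G)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem_cover} to the lists of Lemmas \ref{lem_weight} and \ref{lem_dense}. For a tree $L=0$, so Theorem \ref{thm_forest} gives equality.
\end{proof}

\section{Graphs of Large Girth}\label{sec_girth}

In this section, we recover the factor $2^L$ that separates Theorems \ref{thm_forest} and \ref{thm_general}. Assume $G$ is simple, and fix orders on $V$ and $E$. Our flags come from a depth-first search that tosses a coin at each incidence $(e,v)$; we call this a toss \emph{at} $v$. (For the classical relation between such searches and forests, see \cite{GS}.)

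\begin{definition}
Initially all vertices are unvisited and all edges are untouched. The following two procedures call each other and impose linear equations.
\begin{enumerate}[label=-,itemsep=1ex]
\item $\Enter(e,v)$: Make an \emph{entry toss} at $(e,v)$. On heads, impose $t_v-s_e=0$ and call $\Visit(v)$.
\item $\Visit(v)$: Mark $v$ visited. While there is an untouched edge $e=vu$, take the first one and do the following. Mark $e$ touched, and make an \emph{exit toss} at $(e,v)$. On heads, impose $t_v-s_e=0$ and then call $\Enter(e,u)$. On tails, call $\Enter(e,u)$ and then impose $s_e=0$.
\end{enumerate}
A \emph{round} calls $\Visit(v)$ for the first unvisited vertex $v$ and then imposes $t_v=0$. The \emph{vertex search} performs rounds until every vertex is visited.

The \emph{edge search} from a fixed edge $e=uv$ differs only in its first round. That round marks $e$ touched, calls $\Enter(e,u)$, calls $\Enter(e,v)$, and imposes $s_e=0$.

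A coordinate is \emph{dead} once the imposed equations force it to vanish. A run of either search is \emph{legal} if:
\begin{enumerate}[label=(L\arabic*)]
\item every entry toss is made at an unvisited vertex;
\item after an entry toss at $(e,v)$ shows tails, no further toss is made at $v$ until $s_e$ is dead.
\end{enumerate}
\end{definition}

A legal run makes exactly one toss at each of the $2m$ incidences.

\begin{lemma}\label{lem_legal}
The equations imposed in a legal run, taken in order, cut out a flag of $C_G$.
\end{lemma}

\begin{proof}
We group the coordinates into classes. Open a new class at the start of each round, containing its initial vertex or edge, and at each exit toss showing tails, containing the edge in question. A toss showing heads adds one new coordinate to the newest living class. Every other equation kills the newest living class. Thus the equations are independent, and at the end all coordinates are dead. Note that $t_v$ stays alive throughout $\Visit(v)$.

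The imposed functions are nonnegative on $C_G$, so they cut out faces. We must show that at each stage the face spans the solution space of the equations. Give the dead coordinates the value $0$. Give increasing positive values to the edges not yet in a class, then to the living classes from newest to oldest, and then to the unvisited vertices. It suffices to check that each inequality of $C_G$ is either strict at this point or an equality on the whole solution space.

This is clear except for $s_e\leq t_v$ when $v$ is visited and $e$ is outside its class. If no toss has been made at $(e,v)$, the toss still to come is an exit toss, by (L1). Then $t_v$ is alive and $e$ is not yet in a class. If an exit toss showed tails, the class of $e$ was opened after that of $v$ and dies before it. If an entry toss showed tails, then $s_e$ died before $v$ was visited, either by (L2) or because the round ended. In each case the inequality is strict or both coordinates are dead.
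\end{proof}

\begin{lemma}\label{lem_forks}
For either search, a frame covers the flags of at most $2^n$ legal runs.
\end{lemma}

\begin{proof}
Fix a frame $A$, and consider only legal runs whose flags it covers. Call a toss a \emph{fork} if two such runs agree before it and differ at it. We show that no run has two forks at the same vertex. The runs then form a binary tree with at most $n$ branchings on each path, which gives the bound.

Consider a fork at $(e,v)$, and let $U$ be the span of the functions imposed before it. Heads imposes $t_v-s_e$ next, so after scaling some $a\in A$ satisfies
\begin{equation}\label{eq_member}
a\equiv t_v-s_e\pmod U.
\end{equation}
Choose any covered run that shows tails at this fork, and let $U^*\supseteq U$ be the span of its imposed functions at the moment $s_e$ dies. At that moment $t_v$ is not dead. Indeed, for an exit toss $\Visit(v)$ is still running, and for an entry toss $v$ is still unvisited by (L2). Hence $t_v\equiv a\not\equiv0$ modulo $U^*$. Since $U^*$ is spanned by members of $A$, we conclude:
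\begin{quote}
$(**)$ When $t_v$ is written in the basis $A$, the member $a$ occurs, and all other members that occur lie in $U^*$.
\end{quote}

Now suppose some run through this fork has a later fork at $(e',v)$, with corresponding data $U'$ and $a'$. Applying $(**)$ to both forks shows that $a'=a$ up to scaling, or $a'\in U^*$.

Suppose the later fork is an exit toss. Then $e'$ is untouched until that toss, so by \eqref{eq_member} the coordinate $s_{e'}$ occurs in $a'$ and not in $a$. In the run defining $U^*$, the edge $e'$ is untouched at the first fork, and we claim that it remains so until $s_e$ dies. If the first fork is an entry toss, this follows from (L2). If it is an exit toss, then $\Visit(v)$ takes no further edge before imposing $s_e=0$, and (L1) forbids taking $e'$ from its other end. So no function in $U^*$ involves $s_{e'}$, and both alternatives fail.

Suppose the later fork is an entry toss. Then $v$ is still unvisited, so the first fork was an entry toss at which this run showed tails. Use this very run to define $U^*$. By (L2), $U^*\subseteq U'$. Since $a'\notin U'$, the members $a'$ and $a$ coincide, so $t_v$ and $t_v-s_{e'}$ are proportional modulo $U'$. This is impossible, because $t_v$ occurs in no imposed equation and $s_{e'}$ is not dead.
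\end{proof}

\begin{definition}
A set $F\subseteq E$ is \emph{separated} if there is no cycle $Z$ of $G$ with a vertex $y$ such that all edges of the path $Z-y$ lie in $F$. Let $f^*(G)$ be the number of separated sets.
\end{definition}

Separated sets are forests, so the following bound is a counterpart to the upper bound $2^{m-n}f(G)$.

\begin{lemma}\label{lem_separated}
We have $r(G)\geq2^{m-n}f^*(G)$.
\end{lemma}

\begin{proof}
In the vertex search each edge receives one exit toss and one entry toss. Prescribe the $m$ exit tosses arbitrarily, and let the entry tosses show heads exactly on a separated set $F$. The vertices visited so far in the current round are connected by touched edges of $F$, and all tosses at vertices visited in earlier rounds have been made. So a first violation of (L1) would exhibit an edge that closes a path in $F$ to a cycle. A first violation of (L2) would exhibit two edges joining an unvisited vertex to the ends of a path in $F$. Both are excluded. This gives $2^mf^*(G)$ distinct legal runs, and Lemmas \ref{lem_cover}, \ref{lem_legal}, and \ref{lem_forks} finish the proof.
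\end{proof}

\begin{theorem}\label{thm_girth}
If $G$ has finite girth $g\geq3$, then $r(G)\geq(1-g\,2^{L+2-g})\,2^{m-1+L}$. If also $g>12$ and all degrees are at most $3$, then $r(G)\geq(1-12/g)^n\,2^{m-1+L}$.
\end{theorem}

\begin{proof}
Since $2m-n=m-1+L$, it suffices by Lemma \ref{lem_separated} to bound from below the probability that a uniformly random $F\subseteq E$ is separated. A cycle of length $k\geq g$ violates the condition with probability at most $k2^{2-k}\leq g2^{2-g}$, and there are at most $2^L$ cycles. This gives the first bound.

For the second, put $h=\lfloor(g-1)/2\rfloor\leq g-2$. If $F$ contains no path with $h$ edges, it is separated. The paths in $G$ with at most $h$ edges that start at a given vertex form a tree. Its root has at most three children, and its other nodes have at most two.

Let $q_j$ be the probability that a uniformly random edge set in the infinite rooted binary tree contains a path of $j$ edges from the root. Then $q_0=1$ and $q_{j+1}=q_j-q_j^2/4$. Hence $1/q_{j+1}\geq1/q_j+1/4$, and $q_j\leq4/(j+4)$. So $F$ contains a path of $h$ edges from a given vertex with probability at most
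$$\tfrac32\,q_{h-1}\leq\frac6{h+3}\leq\frac{12}g.$$
The absence of such a path is a decreasing event, and decreasing events in a product measure are positively correlated by Harris's inequality \cite{Har}. All $n$ of these events therefore hold with probability at least $(1-12/g)^n$.
\end{proof}

\section{Polygons}\label{sec_polygons}

In this section, we determine $r(G)$ for the polygon with vertices $v_1,\dots,v_n$ and edges $e_i=v_iv_{i+1}$, where indices are read modulo $n\geq2$. Abbreviate $t_i=t_{v_i}$ and $s_i=s_{e_i}$. The forest representation has $2^n-1$ terms, and one can be saved by cutting the cone in half before deforming it.

\begin{lemma}\label{lem_polyupper}
The polygon satisfies $r(G)\leq2^n-2$.
\end{lemma}

\begin{proof}
The hyperplane $s_n=s_1$ cuts $C_G$ into two cones, which are exchanged by a reflection of the polygon. It suffices to expand the transform of the half $s_n\leq s_1$ with at most $2^{n-1}-1$ terms. Deform this half to the polyhedron
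$$s_1\geq s_n+1,\qquad t_{i+1}\geq s_i+1\ \ (1\leq i<n),$$
$$t_1\geq s_1,\qquad0\leq s_i\leq t_i\ \ (2\leq i\leq n).$$
At a vertex we must have $t_1=s_1$. Arrange the other coordinates in the cyclic order $s_n,s_1,t_2,s_2,\dots,t_n$, so that each consecutive pair is linked by an inequality. Moving forward along a tight link never decreases the value, and the links in the first row increase it. So the links are not all tight, and the tight ones divide the cycle into arcs.

Each arc contains some $s_i=0$ with $i\geq2$. Otherwise we could shift all its values in both directions, moving $t_1$ along with $s_1$. Since all values are nonnegative, each arc begins with the value $0$. Its first coordinate is therefore some $s_i$ with $i\geq2$, as the other coordinates are at least $1$.

It follows that the $n$ inequalities in the first row are tight, and that for each $i\geq2$ exactly one of $s_i=0$ and $s_i=t_i$ holds. So exactly $2n$ inequalities are tight, and the vertex is determined by the nonempty set $\{i\geq2:s_i=0\}$. Now apply Lemma \ref{lem_brion}.
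\end{proof}

\begin{lemma}\label{lem_polylower}
For $n\geq3$, the edge search from $e_n$ has more than $4^n-3\cdot2^n$ legal runs.
\end{lemma}

\begin{proof}
Toss fair coins, so that each legal run has probability $4^{-n}$. The first call $\Enter(e_n,v_1)$ makes entry tosses at $v_1,v_2,\dots$ until one shows tails. With probability $2^{-n}$ all $n$ show heads, and the second call $\Enter(e_n,v_n)$ violates (L1).

Otherwise the first entry toss showing tails is at $(e_{j-1},v_j)$ for some $1\leq j\leq n$, which has probability $2^{-j}$. When the first call returns, the untouched edges form the path on the unvisited vertices $v_j,\dots,v_n$. Hence the only possible violation is a toss at $v_j$ during the second call while $s_{j-1}$ is still alive. For $s_{j-1}$ to be alive, all $j-1$ exit tosses of the first call must have shown heads. For the second call to reach $v_j$, its $n-j$ earlier entry tosses must show heads. So the probability of an illegal run is at most
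$$2^{-n}+\sum_{j=1}^n2^{-j}\,2^{-(j-1)}\,2^{-(n-j)}<3\cdot2^{-n}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm_polygon}
The polygon with $m=n\geq2$ edges satisfies $r(G)=2^m-2$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{lem_polyupper}. For $n=2$, the lower bound follows from Theorem \ref{thm_general}. For $n\geq3$, Lemmas \ref{lem_cover}, \ref{lem_legal}, \ref{lem_forks}, and \ref{lem_polylower} give $r(G)>2^n-3$.
\end{proof}

\begin{example}
The boundary representation has $2$ terms for the bubble of Example \ref{ex_bubble} and $6$ for the triangle, so it is optimal in these two cases. For every larger polygon it is not. For the square it has $20$ terms, whereas $r(G)=14$.
\end{example}

\begin{remark}
Let $a(G)$ be the number of acyclic orientations of $G$. For trees and polygons, our results can be written as $r(G)=2^{m-n}a(G)$. We do not know whether $r(G)\geq2^{m-n}a(G)$ holds for every graph.
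\end{remark}

\end{document}
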